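\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\etal}{\textit{et al}.}

\begin{document}
\title{Approximating minimum dilation augmentation\\ by counting components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gudmundsson and Wong showed how to add $k$ edges to a metric graph, in $O(n^3\log n)$ time, so that its dilation is within a factor of $(1+\varepsilon)(k+1)$ of the best possible. We give a short proof of their theorem, with no loss in the approximation factor or the running time. A count of connected components replaces the linear algebra, symmetric differences and Eulerian trails of the original analysis. One binary search in an explicit list replaces the original two-stage search and its selection subroutine.
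\end{abstract}

\section{Introduction}

Consider a set $V$ of $n\geq 2$ points in a metric space. An \emph{edge} is a pair of distinct points of $V$, and its length $\ell(e)$ is the distance between them. For a path or a set of edges $X$, we write $\ell(X)$ for its total length. Given a graph $H$ on $V$ and any edge $e$, let $d_H(e)$ be the length of a shortest path in $H$ joining the endpoints of $e$, or $\infty$ if there is none. The \emph{dilation} of $H$ is the maximum of $d_H(e)/\ell(e)$ over all pairs $e$. A graph with dilation at most $t$ is a \emph{$t$-spanner}.

The book of Narasimhan and Smid~\cite{NS} describes many ways to build spanners. Among its open problems is that of making the best improvement to a network that has already been built.

\begin{problem}
\label{problem:1}
The input is a metric graph $G=(V,E)$ with $m$ edges, and an integer $k\geq 1$. Find a set $S$ of at most $k$ edges for which $G\cup S$ has the smallest dilation. We denote this dilation by~$t^*$.
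\end{problem}

Extra edges never increase the dilation, so asking for exactly $k$ edges gives the same problem.

For $k=1$, polynomial time exact algorithms were given by Farshi~\etal~\cite{FGG} and Wulff-Nilsen~\cite{WN}. For general $k$, the problem is \textsc{NP}-hard even if $G$ has no edges~\cite{GKKKM,GS}. Banik~\etal~\cite{BFGIJS} study its parameterised complexity.

Gudmundsson and Wong~\cite{GW} gave the first approximation algorithm for the general problem. For fixed $\varepsilon>0$, it achieves a factor of $(1+\varepsilon)(k+1)$ in $O((m+n\log n+kn)\,n\log n)$ time, and hence, after treating large $k$ separately, in $O(n^3\log n)$ time. It is based on the greedy spanner of Alth\"ofer~\etal~\cite{ADDJS}. Buchin~\etal~\cite{BBGW} later analysed the greedy construction through girth, and obtained dilation $2(1+\varepsilon)r\,t^*$ using $O(k^{1+1/r})$ edges. Their bound on the number of edges exceeds the budget for every $r$, so it does not imply the earlier theorem.

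In this paper we give a simpler proof of the theorem of Gudmundsson and Wong. Like them, we go through an approximate decision problem, and we use their greedy algorithm to solve it.

\begin{problem}
\label{problem:2}
The input is as in Problem~\ref{problem:1}, together with a real number $t\geq 1$. Report one of the statements ``$t^*\leq t$'' and ``$t^*>t/(k+1)$'' that is true.
\end{problem}

The analysis in~\cite{GW} takes five lemmas. It finds a linear dependence modulo~2 among paths of the optimal graph, forms a symmetric difference with a family of cycles, extracts a path by Euler's theorem, and then accounts for the cancelled edges. In Section~\ref{sec:greedy} we show that no such construction is needed. Adding $k$ edges to a graph removes at most $k$ components, and keeping track of this count already shows that a short path exists. We retain one rerouting step from~\cite{GW}, and state its conclusion in a form that gives the factor $k+1$ in a single chain of inequalities.

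To pass from Problem~\ref{problem:2} to Problem~\ref{problem:1}, the algorithm in~\cite{GW} searches an implicit set of $O(n^4)$ ratios using selection in $X+Y$~\cite{MA}, and then searches again to refine the result. In Section~\ref{sec:minimising} we list $O(n^2\log n)$ candidates and search them once. Our proof relies only on textbook facts about shortest paths and minimum spanning trees. As usual, distance evaluations and arithmetic operations take constant time.

\section{The Greedy Construction}
\label{sec:greedy}

Fix $t\geq 1$, and call an edge $e$ \emph{violated} in a graph $H$ if $d_H(e)>t\cdot\ell(e)$. The greedy algorithm of~\cite{GW} repeatedly repairs a shortest violated edge.

\begin{definition}
\label{defn:greedy}
Start from $G_0=G$. In round $i=1,\ldots,k+1$, if no edge is violated in $G_{i-1}$, then the algorithm \emph{succeeds} and returns $G_{i-1}$. Otherwise, it picks a shortest edge $a_i$ violated in $G_{i-1}$ and sets $G_i=G_{i-1}\cup\{a_i\}$. The algorithm \emph{fails} if it picks $a_{k+1}$.
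\end{definition}

A successful run returns a $t$-spanner with at most $k$ new edges, which shows that $t^*\leq t$. It remains to show that a failed run implies $t^*>t/(k+1)$.

\subsection{Proof of correctness}

Suppose that the algorithm fails. We may assume that $t^*$ is finite, as otherwise there is nothing to prove. An edge that is violated in some round was violated in all earlier rounds, so
\[
\ell(a_1)\leq\ell(a_2)\leq\cdots\leq\ell(a_{k+1}).
\]

\begin{definition}
Fix an optimal set $S$. Let $P_j$ be a shortest path in $G\cup S$ joining the endpoints of~$a_j$, so that $\ell(P_j)\leq t^*\ell(a_j)$. Split its edges into $Q_j=P_j\cap E$ and $R_j=P_j\setminus E\subseteq S$.
\end{definition}

To see the idea, suppose that $S=\{s\}$ and that both $P_1$ and $P_2$ use $s$. The edges $Q_1\cup\{a_1\}$ connect the endpoints of $s$. Once these edges are present, $s$ contributes nothing to connectivity, so $Q_1\cup\{a_1\}\cup Q_2$ connects the endpoints of $a_2$. In general, we measure the contribution of $S$ by the number of components that it saves.

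\begin{lemma}
\label{lem:components}
For some $i\leq k+1$, the edges $Q_1\cup\cdots\cup Q_i\cup\{a_1,\ldots,a_{i-1}\}$ connect the endpoints of~$a_i$.
\end{lemma}

\begin{proof}
Start with the empty graph $H$ on $V$, and insert $Q_1,a_1,Q_2,a_2,\ldots,Q_{k+1},a_{k+1}$ in this order, one edge at a time. Writing $c(\cdot)$ for the number of connected components, consider the gap
\[
c(H)-c(H\cup S).
\]
The gap is initially at most $k$, and is never negative. It never increases, because an edge that joins two components of $H\cup S$ also joins two components of $H$.

Just before $a_i$ is inserted, its endpoints are connected in $H\cup S$ by the path $P_i$. If they are not yet connected in $H$, then inserting $a_i$ lowers the gap by one. This cannot happen $k+1$ times.
\end{proof}

The edges in Lemma~\ref{lem:components} lie in $G_{i-1}$ and have total length at most $((k+1)t^*+k)\,\ell(a_i)$. Since $a_i$ is violated in $G_{i-1}$, we already have $t<(k+1)t^*+k$, which suffices for an $O(k)$-approximation. The next lemma removes the additive $k$. The rerouting in its proof is taken from~\cite[Lemma~5]{GW}.

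\begin{lemma}
\label{lem:length}
For every $j$, we have $\ell(Q_j)+\ell(a_j)\leq(1+\frac1t)\,\ell(P_j)$.
\end{lemma}

\begin{proof}
Since $\ell(P_j)=\ell(Q_j)+\ell(R_j)$, it suffices to show that $\ell(a_j)\leq\ell(Q_j)/t+\ell(R_j)$. This is clear if some edge of $R_j$ is at least as long as $a_j$. Otherwise, by the choice of $a_j$, no edge of $R_j$ is violated in $G_{j-1}$. Rerouting each of these edges of $P_j$ along a shortest path in $G_{j-1}$ gives
\[
t\cdot\ell(a_j)<d_{G_{j-1}}(a_j)\leq\ell(Q_j)+t\cdot\ell(R_j).\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:bound}
If the greedy algorithm fails, then $t<(k+1)\,t^*$.
\end{theorem}

\begin{proof}
Take $i$ from Lemma~\ref{lem:components}. The edges listed there lie in $G_{i-1}$ and connect the endpoints of the violated edge $a_i$, so their total length exceeds $t\cdot\ell(a_i)$. Adding $\ell(a_i)$ to both sides and applying Lemma~\ref{lem:length}, we get
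\[
(t+1)\,\ell(a_i)
\;<\;\sum_{j\leq i}\bigl(\ell(Q_j)+\ell(a_j)\bigr)
\;\leq\;\frac{t+1}{t}\sum_{j\leq i}\ell(P_j)
\;\leq\;\frac{t+1}{t}\,(k+1)\,t^*\,\ell(a_i).
\]
The last step uses $i\leq k+1$ and $\ell(P_j)\leq t^*\ell(a_j)\leq t^*\ell(a_i)$. Now divide by $\frac{t+1}{t}\,\ell(a_i)$.
\end{proof}

\subsection{Running time analysis}

We compute the distance matrix of $G$ in $O(mn+n^2\log n)$ time by running Dijkstra's algorithm from every vertex. In round $i$, we find $a_i=pq$ by scanning the distance matrix $d$ of $G_{i-1}$. The next matrix is given by
\[
d_{G_i}(u,v)=\min\{\,d(u,v),\ d(u,p)+\ell(pq)+d(q,v),\ d(u,q)+\ell(pq)+d(p,v)\,\}.
\]
Each of the at most $k+1$ rounds therefore takes $O(n^2)$ time. With Theorem~\ref{thm:bound}, this gives:

\begin{theorem}
\label{thm:decision}
After $O(mn+n^2\log n)$ preprocessing time, independent of $t$, the greedy algorithm solves Problem~\ref{problem:2} in $O(kn^2)$ time.
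\end{theorem}

\section{Minimising the Dilation}
\label{sec:minimising}

By Theorem~\ref{thm:bound}, the greedy algorithm succeeds with $t=(k+1)\tau$ whenever $\tau\geq t^*$. To solve Problem~\ref{problem:1}, we need a short list of candidates for $\tau$, one of which is only slightly larger than $t^*$.

Let $T$ be a minimum spanning tree of the complete graph on $V$. Recall the cycle property: no edge on the path in $T$ from $u$ to $v$ is longer than $uv$. A well-known consequence is that the $n-1$ edge lengths of $T$ represent every scale of the metric up to a polynomial factor; see, for example,~\cite{Epp,HM}. We use this in the following form.

\begin{lemma}
\label{lem:scales}
If $t^*$ is finite, then there are edges $e,f\in T$ whose ratio $\rho=\ell(e)/\ell(f)$ satisfies $\rho/n^2\leq t^*\leq n^2\rho$.
\end{lemma}

\begin{proof}
Let $P$ be any simple path on $V$ with at least one edge. Replace each edge of $P$ by the path in $T$ with the same endpoints. The resulting walk has at most $n^2$ edges; let $e$ be a longest one. Then
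\[
\ell(e)\leq\ell(P)\leq n^2\,\ell(e),
\]
by the cycle property and the triangle inequality, respectively. Now $t^*$ is the length of a simple path divided by the length of a one-edge path. Apply these bounds to both paths.
\end{proof}

\begin{theorem}
\label{thm:main}
Fix $\varepsilon>0$. In $O(mn+(k+\log n)\,n^2\log n)$ time, one can find at most $k$ edges whose addition to $G$ gives dilation at most $(1+\varepsilon)(k+1)\,t^*$.
\end{theorem}

\begin{proof}
The candidates are those numbers of the form
\[
(1+\varepsilon)^j\cdot\frac{\ell(e)}{\ell(f)},
\qquad e,f\in T,\quad j\text{ an integer},\quad |j|\leq\lceil 2\log_{1+\varepsilon}n\rceil,
\]
that are at least $1$. Sort them. While candidates remain, take their median $\tau$ and run the greedy algorithm with $t=(k+1)\tau$. On success, discard all candidates that are at least $\tau$. On failure, discard all candidates that are at most $\tau$. Return the edges added by the successful run with the smallest $\tau$, or no edges if every run fails.

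If $t^*=\infty$, any output is correct. Otherwise, as $t^*\geq 1$, Lemma~\ref{lem:scales} gives a candidate $\tau^*$ with $t^*\leq\tau^*\leq(1+\varepsilon)t^*$. A failed run has $\tau<t^*$ by Theorem~\ref{thm:bound}, so it does not discard $\tau^*$. Hence $\tau^*$ is discarded by a successful run with $\tau\leq\tau^*$, and the output has dilation at most $(k+1)\tau^*\leq(1+\varepsilon)(k+1)t^*$.

Computing $T$ takes $O(n^2)$ time. There are $O(n^2\log n)$ candidates, so sorting takes $O(n^2\log^2 n)$ time and the search makes $O(\log n)$ runs. The time bound now follows from Theorem~\ref{thm:decision}.
\end{proof}

This is within the $O((m+n\log n+kn)\,n\log n)$ bound of~\cite{GW}, and it is $O(n^3\log n)$ when $k<n-1$. When $k\geq n-1$ we simply add the edges of $T$, as in~\cite{GW}. By the cycle property, the dilation is then at most $n-1\leq(k+1)t^*$. We conclude:

\begin{theorem}[Gudmundsson and Wong~\cite{GW}]
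Problem~\ref{problem:1} can be approximated within a factor of $(1+\varepsilon)(k+1)$ in $O(n^3\log n)$ time, for every fixed $\varepsilon>0$.
\end{theorem}

\section{Concluding Remarks}

The proof gives a direct reason for the factor $k+1$. The optimal edges save at most $k$ components, so after at most $k+1$ optimal paths have been collected, some greedy edge closes a cycle among the collected edges. Gudmundsson and Wong~\cite{GW} show by example that this factor is tight for the greedy algorithm. A better approximation factor with the same budget would therefore need a different algorithm.

\end{document}
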